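# Hovey's correspondence for path algebras and free group rings over commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovey conjectured, and Zhao recently proved, that over a commutative coherent ring the wide subcategories of finitely presented modules correspond to the thick subcategories of perfect complexes. We prove this for every left coherent ring of the form $RQ$ or $RF$, where $R$ is commutative, $Q$ is any finite quiver and $F$ is a finitely generated free group. Zhao's theorem is the case of one vertex and no arrows. We also show that membership in wide subcategories, thick subcategories and torsion classes is detected over the residue fields of $R$. For Dynkin quivers we classify all three without noetherian or regularity assumptions.

## 1. Introduction

Let $\Lambda$ be a left coherent ring and $\operatorname{mod}\Lambda$ its abelian category of finitely presented left modules. A full additive subcategory is *wide* if it is closed under kernels, cokernels and extensions. It is a *torsion class* if it is closed under quotients and extensions. Hovey [Ho] introduced the map
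$$
f:\operatorname{Wide}(\operatorname{mod}\Lambda)\to\operatorname{Thick}(\operatorname{Perf}\Lambda),\qquad
f(\mathcal W)=\{P: H_i(P)\in\mathcal W\text{ for all }i\}.
$$

### Previous results

* **Commutative rings.** The map $f$ is bijective for quotients of regular coherent rings by finitely generated ideals (Hovey [Ho]) and for noetherian rings (Takahashi [Ta]). Zhao [Zh, Theorem 1.1] proved bijectivity for all commutative coherent rings, with inverse $\mathcal T\mapsto\{H_0(P):P\in\mathcal T\}$. He showed that wide subcategories and torsion classes are Serre subcategories. These are classified by Thomason subsets of the spectrum, by Garkusha–Prest [GP] and Thomason [Th].
* **Hereditary rings.** The map $f$ is bijective by Brüning [Br]. This covers path algebras over a field.
* **Dynkin quivers.** For noetherian $R$, Antieau and Stevenson [AS] classified the thick subcategories of $\operatorname{Perf}RQ$ by monotone maps from $\operatorname{Spec}R$ to noncrossing partitions. Sabatini [Sa, Theorem B] obtained the same classification of wide subcategories when $R$ is *regular noetherian*.
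* **Fibrewise criteria over noetherian rings.** These are known for thick subcategories ([AS], [GIK, Corollary 3.9]). For torsion classes over module-finite algebras they are due to Iyama and Kimura [IK], who also treat the Dynkin case.

### New results

Fix a ring $\Gamma$ that is free as an abelian group. For a commutative ring $S$ write $S\Gamma=S\otimes_{\mathbb Z}\Gamma$. We assume throughout:

* **(H1)** There is an exact sequence of bimodules $0\to\Omega_1\to\Omega_0\to\Gamma\to0$ with $\Omega_0,\Omega_1$ finitely generated projective over $\Gamma\otimes_{\mathbb Z}\Gamma^{\rm op}$.
* **(H2)** For every field $K$, each finitely generated projective $K\Gamma$-module is isomorphic to $K\otimes C$ for a finitely generated projective $\Gamma$-module $C$.

There are two main examples.

1. $\Gamma=\mathbb ZQ$ for any finite quiver $Q$, with loops and oriented cycles allowed. Take $\Omega_0=\bigoplus_i\Gamma e_i\otimes e_i\Gamma$ and $\Omega_1=\bigoplus_{a:i\to j}\Gamma e_j\otimes e_i\Gamma$. Finitely generated projective $KQ$-modules are sums of the modules $KQe_i$ [Be, AB].
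2. $\Gamma=\mathbb ZF$ for a free group $F$ of finite rank $n$. Take $\Omega_0=\Gamma\otimes\Gamma$ and $\Omega_1=\Omega_0^{\,n}$. Finitely generated projective $KF$-modules are free [Ba].

Let $R$ be a commutative ring and $\Lambda=R\Gamma$.

**Theorem A.** *If $\Lambda$ is left coherent, then $f$ is an isomorphism of complete lattices. Its inverse is $\mathcal T\mapsto\{H_0(P):P\in\mathcal T\}$.*

The hypothesis holds for $RQ$ whenever $R$ is coherent and $Q$ is acyclic. It holds for every $\Gamma$ when $R$ is noetherian (see §2). Thus Theorem A contains Hovey's conjecture as the case $\Gamma=\mathbb Z$. To my knowledge it is new already for $A_2$ over singular noetherian rings, for the Kronecker quiver over $\mathbb Z$, and for $\mathbb Z\langle x,y\rangle$ and $\mathbb ZF$ with $n\ge2$.

Zhao's argument does not extend to these rings, because wide subcategories need not be Serre even for $A_2$ over a field. We deduce Theorem A from the following result, which needs no coherence.

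Write $\operatorname{Loc}(-)$ for the localizing subcategory generated in the unbounded derived category. A module $M$ is of *type $FP_2$* if there is an exact sequence $F_2\to F_1\to F_0\to M\to0$ with each $F_i$ finite free. For $\mathfrak p\in\operatorname{Spec}R$ define the $\kappa(\mathfrak p)\Gamma$-module
$$
t_{\mathfrak p}M=(\kappa(\mathfrak p)\otimes_RM)\oplus\operatorname{Tor}_1^R(\kappa(\mathfrak p),M).
$$

**Theorem B.** *Let $R$ be any commutative ring.*

1. *If $\mathcal T\subseteq\operatorname{Perf}\Lambda$ is thick and $Y\in\operatorname{Loc}(\mathcal T)$, then $H_i(Y)\in\operatorname{Loc}(\mathcal T)$ for all $i$.*
2. *For each $\Lambda$-module $M$ of type $FP_2$ there is a perfect complex $P_M$ such that, for all $\mathfrak p$,*
$$
H_0(P_M)\cong M,\qquad \operatorname{Loc}(P_M)=\operatorname{Loc}(M),\qquad
\operatorname{Loc}(\kappa(\mathfrak p)\otimes_R^{\mathbf L}P_M)=\operatorname{Loc}(t_{\mathfrak p}M).
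$$

The next theorem replaces the support criterion of the commutative case. We write $\operatorname{thick}$, $\operatorname{wide}$ and $\operatorname{tors}$ for generated subcategories, and apply functors to sets elementwise.

**Theorem C.**

1. *Let $R$ be arbitrary, $P$ a perfect complex and $\mathcal S$ a set of perfect complexes. Then $P\in\operatorname{thick}(\mathcal S)$ if and only if $\kappa(\mathfrak p)\otimes^{\mathbf L}_RP\in\operatorname{thick}(\kappa(\mathfrak p)\otimes^{\mathbf L}_R\mathcal S)$ for all $\mathfrak p$.*

*Now let $\Lambda$ be left coherent, $N\in\operatorname{mod}\Lambda$ and $\mathcal S\subseteq\operatorname{mod}\Lambda$.*

2. *$N\in\operatorname{wide}(\mathcal S)$ if and only if $t_{\mathfrak p}N\in\operatorname{wide}(t_{\mathfrak p}\mathcal S)$ for all $\mathfrak p$.*
3. *$N\in\operatorname{tors}(\mathcal S)$ if and only if $\kappa(\mathfrak p)\otimes_RN\in\operatorname{tors}(\kappa(\mathfrak p)\otimes_R\mathcal S)$ for all $\mathfrak p$.*

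Finally, let $Q$ be Dynkin with set of positive roots $\Phi$. Record a wide subcategory or torsion class of $\operatorname{mod}KQ$ by the dimension vectors of its indecomposables. This gives two lattices $\mathrm{NC}(Q)$ and $\mathrm{Camb}(Q)$ of subsets of $\Phi$, independent of the field $K$ (see §7). They are the noncrossing partition lattice and the Cambrian lattice [IT].

A subset of $\operatorname{Spec}R$ is *Thomason* if it is a union of sets $V(I)$ with $I$ finitely generated. For either lattice $\mathsf L$, let $\operatorname{Thom}(R,\mathsf L)$ consist of the maps $\sigma:\operatorname{Spec}R\to\mathsf L$ such that $\{\mathfrak p:\alpha\in\sigma(\mathfrak p)\}$ is Thomason for each $\alpha\in\Phi$. Order these maps pointwise.

**Theorem D.** *Let $Q$ be Dynkin. For every commutative ring $R$ there is a lattice isomorphism*
$$\operatorname{Thick}(\operatorname{Perf}RQ)\cong\operatorname{Thom}(R,\mathrm{NC}(Q)).$$
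*If $R$ is coherent, then also*
$$
\operatorname{Wide}(\operatorname{mod}RQ)\cong\operatorname{Thom}(R,\mathrm{NC}(Q)),\qquad
\operatorname{Tors}(\operatorname{mod}RQ)\cong\operatorname{Thom}(R,\mathrm{Camb}(Q)).
$$
*The wide subcategory attached to $\sigma$ consists of the modules $M$ such that, for every $\mathfrak p$, the indecomposable summands of $t_{\mathfrak p}M$ have dimension vectors in $\sigma(\mathfrak p)$. For torsion classes, replace $t_{\mathfrak p}M$ by $\kappa(\mathfrak p)\otimes_RM$.*

For $Q=A_1$, a map $\sigma$ is a Thomason subset $V$, and both subcategories are $\{M:\operatorname{Supp}M\subseteq V\}$. This recovers Zhao's equalities $\operatorname{Wide}=\operatorname{Serre}=\operatorname{Tors}$ and the classification by supports. Our proofs do not use the results of [Zh].

## 2. Preliminaries

Complexes are homologically graded. The words "bounded" and "concentrated" refer to homology. Perfect complexes are always represented by bounded complexes of finitely generated projectives, so their ordinary base change is derived base change. We use three standard facts [BN, N2].

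**(L1)** An exact coproduct-preserving functor $G$ sends $\operatorname{Loc}(\mathcal S)$ into $\operatorname{Loc}(G\mathcal S)$. We apply this freely to derived tensor products and restriction of scalars. In particular, $C\otimes_S^{\mathbf L}X\in\operatorname{Loc}(X)$ for $C\in D(S)$ and $X\in D(S\Gamma)$.

**(L2)** A localizing subcategory $\mathcal L$ is closed under summands. It contains every bounded complex with homology in $\mathcal L$, and every nonnegatively graded complex with terms in $\mathcal L$. It therefore contains filtered colimits of its modules, since such a colimit has a resolution by direct sums of those modules.

**(L3)** Let $\mathcal S$ be a set of perfect complexes over $S\Gamma$. Let $\mathcal S^\perp$ consist of the complexes receiving no nonzero map from a shift of an object of $\mathcal S$.

* There is an exact functor $L$ with kernel $\operatorname{Loc}(\mathcal S)$, and a natural map $X\to LX$. This map is characterized by having $LX\in\mathcal S^\perp$ and cone in $\operatorname{Loc}(\mathcal S)$. Thus $\operatorname{Hom}(LX,Y)=\operatorname{Hom}(X,Y)$ for $Y\in\mathcal S^\perp$.
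* Both $\operatorname{Loc}(\mathcal S)$ and $\mathcal S^\perp$ are localizing. Hence $L(C\otimes_S^{\mathbf L}X)\cong C\otimes_S^{\mathbf L}LX$.
* Any map from a perfect complex to an object of $\operatorname{Loc}(\mathcal S)$ factors through an object of $\operatorname{thick}(\mathcal S)$. In particular, $\operatorname{Loc}(\mathcal S)\cap\operatorname{Perf}(S\Gamma)=\operatorname{thick}(\mathcal S)$.

The sequence in (H1) splits as a sequence of right modules. So each $S\Gamma$-module $M$ has an exact sequence
$$
0\to\Omega_1\otimes_\Gamma M\to\Omega_0\otimes_\Gamma M\to M\to0. \tag{2.1}
$$
Its first two terms are summands of finite sums of the induced module $S\Gamma\otimes_SM$. It follows that $\operatorname{gl.dim}S\Gamma\le\operatorname{gl.dim}S+1$. For a field $K$, the ring $K\Gamma$ is therefore hereditary, and every object of $D(K\Gamma)$ is the direct sum of its shifted homology modules.

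Bondal and Zhdanovskiy [BZ] proved that a flat algebra over a commutative noetherian ring is coherent if the kernel of its multiplication map is a projective bimodule. By (H1) and Schanuel's lemma, **$A\Gamma$ is coherent for every commutative noetherian ring $A$.**

The case $R=A$ of the next lemma is due to Neeman [N1].

**Lemma 2.1.** *Let $A\to R$ be a map of commutative rings with $A$ noetherian. For $\mathfrak q\in\operatorname{Spec}A$ put $S(\mathfrak q)=R\otimes_A\kappa(\mathfrak q)$. Every $X\in D(R\Gamma)$ lies in the localizing subcategory generated by the complexes $S(\mathfrak q)\otimes_R^{\mathbf L}X$.*

*Proof.* Let $\mathcal L\subseteq D(R)$ be the localizing subcategory generated by the $S(\mathfrak q)$. By (L1) it suffices to show $R\in\mathcal L$. If this fails, choose an ideal $J\subseteq A$ maximal such that $B=R/JR\notin\mathcal L$. For $s\in A\setminus J$, every $B$-module killed by $s$ lies in $\mathcal L$, since it has a free resolution over $B/sB\in\mathcal L$.

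If $st\in J$ with $s,t\notin J$, then $sB$ and $B/sB$ lie in $\mathcal L$, a contradiction. So $J$ is a prime $\mathfrak q$. The kernel and cokernel of the localization map $B\to S(\mathfrak q)$ are directed unions of submodules, each killed by some $s\notin\mathfrak q$. They lie in $\mathcal L$, so $B\in\mathcal L$, again a contradiction. ∎

The next lemma is a standard argument; compare [AHS, Theorem 4.6].

**Lemma 2.2.** *Let $\Lambda$ be left coherent, $\mathcal W\subseteq\operatorname{mod}\Lambda$ wide, and $X\in\operatorname{Loc}(\mathcal W)$. If $H_i(X)$ is finitely presented, then $H_i(X)\in\mathcal W$.*

*Proof.* Let $\overrightarrow{\mathcal W}$ consist of the filtered colimits of modules in $\mathcal W$. A module belongs to $\overrightarrow{\mathcal W}$ exactly when every map to it from a finitely presented module factors through $\mathcal W$ [CB1, §4.1]. Hence $\overrightarrow{\mathcal W}$ is closed under filtered colimits and sums, and $\overrightarrow{\mathcal W}\cap\operatorname{mod}\Lambda=\mathcal W$.

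We claim that $\overrightarrow{\mathcal W}$ is wide. Let $V=\varinjlim V_a$ and $W=\varinjlim W_b$ with $V_a,W_b\in\mathcal W$. A map $V\to W$, or an extension in $\operatorname{Ext}^1(V,W)$, is the colimit of its pullbacks to the $V_a$. Filtered colimits are exact, so we may assume $V\in\mathcal W$. By coherence, $\operatorname{Hom}(V,-)$ and $\operatorname{Ext}^1(V,-)$ commute with filtered colimits. The map or extension is thus a filtered colimit of maps or extensions in $\mathcal W$, and the claim follows.

The complexes with homology in $\overrightarrow{\mathcal W}$ therefore form a localizing subcategory. It contains $\mathcal W$, and hence $X$. ∎

## 3. Two-term complexes

A *two-term complex* is a complex $[E_1\to E_0]$ of finitely generated projective modules in degrees $1,0$. Localization at such complexes is derived Cohn localization [NR]. Over hereditary rings it agrees with ordinary Cohn localization (see [KS]). We apply this observation to the fibres of $A\Gamma$.

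**Proposition 3.1.** *Let $A$ be commutative noetherian, $\mathcal E$ a set of two-term complexes over $A\Gamma$, and $L$ the associated functor from (L3).*

1. *If $X$ is concentrated in degrees $\ge n$, so is $LX$.*
2. *If $M$ is a module, then $LM$ is concentrated in degrees $0,1$.*
3. *If $Y\in\operatorname{Loc}(\mathcal E)$ is bounded, then every $H_i(Y)$ lies in $\operatorname{Loc}(\mathcal E)$.*

*Proof.* (1) A complex $Y$ lies in $\mathcal E^\perp$ if and only if
$$\operatorname{Hom}(E_0,H_iY)\to\operatorname{Hom}(E_1,H_iY)$$
is bijective for all $i$ and all $E\in\mathcal E$. Thus $\mathcal E^\perp$ is closed under truncations. Consequently
$$\operatorname{Hom}(LX,\tau_{<n}LX)=\operatorname{Hom}(X,\tau_{<n}LX)=0,$$
which forces $\tau_{<n}LX=0$.

(2) Put $U=L(A\Gamma)$. For a residue field $\kappa=\kappa(\mathfrak q)$, put $U_\kappa=\kappa\otimes_A^{\mathbf L}U\in D(\kappa\Gamma)$. The map $\kappa\Gamma\to U_\kappa$ has cone in $\operatorname{Loc}(\kappa\otimes_A\mathcal E)$. The restriction of $U_\kappa$ lies in $\mathcal E^\perp$, so $U_\kappa\in(\kappa\otimes_A\mathcal E)^\perp$ by adjunction.

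Since $\kappa\Gamma$ is hereditary, $Y=H_i(U_\kappa)[i]$ is a summand of $U_\kappa$. For $i\ne0$ we get
$$\operatorname{Hom}(U_\kappa,Y)=\operatorname{Hom}(\kappa\Gamma,Y)=0,$$
so $Y=0$. Thus $U_\kappa$ is concentrated in degree $0$.

We claim that $H_i(N\otimes_A^{\mathbf L}U)=0$ for all $i>0$ and all $A$-modules $N$. By prime filtrations and filtered colimits, it suffices to treat $N=A/\mathfrak q$. Suppose that $\mathfrak q$ is maximal among the primes for which the claim fails. For $s\notin\mathfrak q$ the claim holds for $A/(\mathfrak q+sA)$. By the long exact sequence, $s$ acts injectively on $H_i(A/\mathfrak q\otimes_A^{\mathbf L}U)$ for $i>0$. This module therefore embeds in its localization $H_i(U_{\kappa(\mathfrak q)})=0$, a contradiction.

By the claim and (1), $L(A\Gamma\otimes_AN)\cong N\otimes_A^{\mathbf L}U$ is concentrated in degree $0$ for every $A$-module $N$. Applying $L$ to (2.1) proves (2).

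(3) Since $LY=0$, for each $n$ we have
$$L\tau_{\le n}Y\cong(L\tau_{\ge n+1}Y)[1].$$
The left side is concentrated in degrees $\le n+1$, by (2) and boundedness. The right side is concentrated in degrees $\ge n+2$, by (1). So both vanish. All truncations of $Y$, and hence all its homology modules, lie in $\ker L=\operatorname{Loc}(\mathcal E)$. ∎

The following lemma reduces local questions to two-term complexes without changing the subcategory generated on the closed fibre.

**Lemma 3.2.** *Let $A$ be noetherian local with residue field $\kappa$. Let $X$ be a perfect complex or a finitely presented module over $A\Gamma$. There is a finite set $\mathcal E$ of two-term complexes such that*
$$
X\in\operatorname{Loc}(\mathcal E),\qquad
\operatorname{Loc}(\kappa\otimes_A\mathcal E)=\operatorname{Loc}(\kappa\otimes_A^{\mathbf L}X).
$$
*If $X$ is a module, the latter category is generated by $\kappa\otimes_AX$ and $\operatorname{Tor}_1^A(\kappa,X)$.*

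*Proof.* After a shift in the perfect case, represent $X$ by a nonnegatively graded complex $(G,d)$ of finitely generated projectives. In the perfect case take $G$ with finitely many nonzero terms. In the module case such a resolution exists because $A\Gamma$ is coherent.

Put $\bar G=\kappa\otimes_AG$. Since $\kappa\Gamma$ is hereditary, we can write
$$\bar G_i=\ker\bar d_i\oplus\bar C_i.$$
By (H2), $\bar C_i\cong\kappa\otimes_AC_i$ for a finitely generated projective $A\Gamma$-module $C_i$. Take $C_i=0$ when $\bar C_i=0$. Lift the inclusion $\bar C_i\to\bar G_i$ to a map $\iota_i:C_i\to G_i$.

Let $D$ be the contractible complex with $D_i=C_{i+1}\oplus C_i$ and differential $(c',c)\mapsto(c,0)$. Define
$$
\varphi_i:D_i\to G_i,\qquad \varphi_i(c',c)=d\iota_{i+1}(c')+\iota_i(c).
$$
This is a chain map, because $d\varphi_i(c',c)=d\iota_i(c)=\varphi_{i-1}(c,0)$. The map $\kappa\otimes\varphi_i$ is injective with image $\operatorname{im}\bar d_{i+1}\oplus\bar C_i$. Hence the two-term complex $E^{(i)}=[D_i\xrightarrow{\varphi_i}G_i]$ satisfies
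$$
\kappa\otimes_AE^{(i)}\simeq H_i(\bar G). \tag{3.1}
$$

The cone $X'$ of $\varphi$ is isomorphic to $X$ in the derived category. Let $X'_{(n)}\subseteq X'$ be the cone of the restriction of $\varphi$ to the terms of degree $\le n$. Then $X'_{(-1)}=0$ and $X'_{(n)}/X'_{(n-1)}\cong E^{(n)}[n]$. The quotient $X'/X'_{(n)}$ has terms only in degrees $>n$.

If $X$ is perfect, this filtration is finite. Take $\mathcal E$ to be the set of all the $E^{(i)}$. Both assertions follow, using (3.1) and the splitting of $\bar G$ into its homology.

If $X$ is a module, take $\mathcal E=\{E^{(0)},E^{(1)}\}$. Then $LX\cong L(X'/X'_{(1)})$ is concentrated in degrees $\ge2$ by Proposition 3.1(1). It is also concentrated in degrees $0,1$ by Proposition 3.1(2). So $LX=0$, that is, $X\in\operatorname{Loc}(\mathcal E)$. Therefore
$$
\operatorname{Loc}(\bar G)\subseteq\operatorname{Loc}(\kappa\otimes_A\mathcal E)=\operatorname{Loc}(H_0\bar G\oplus H_1\bar G)\subseteq\operatorname{Loc}(\bar G).\qquad∎
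$$

## 4. Noetherian base rings

**Proposition 4.1.** *Let $A$ be commutative noetherian, and let $X$ be a perfect complex or a finitely presented module over $A\Gamma$. If $Y\in\operatorname{Loc}(X)$ is bounded, then every $H_i(Y)$ lies in $\operatorname{Loc}(X)$.*

*Proof.* Fix $\mathfrak q\in\operatorname{Spec}A$ and choose $\mathcal E$ for $X_{\mathfrak q}$ by Lemma 3.2. Then $Y_{\mathfrak q}\in\operatorname{Loc}(\mathcal E)$, so $H_i(Y)_{\mathfrak q}\in\operatorname{Loc}(\mathcal E)$ by Proposition 3.1(3). Base change gives
$$\kappa(\mathfrak q)\otimes_A^{\mathbf L}H_i(Y)\in\operatorname{Loc}(\kappa(\mathfrak q)\otimes_A^{\mathbf L}X).$$
After restriction to $A\Gamma$, this complex lies in $\operatorname{Loc}(X)$ by (L1). This holds for every $\mathfrak q$, so Lemma 2.1 with $R=A$ finishes the proof. ∎

The next step compares a ring with a regular ring mapping onto it, as Hovey did in the commutative case.

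**Proposition 4.2.** *Let $A$ be a finitely generated commutative $\mathbb Z$-algebra and $N$ a finitely presented $A\Gamma$-module. There is a perfect complex $P$ with terms in nonnegative degrees such that $H_0(P)\cong N$ and $\operatorname{Loc}(P)=\operatorname{Loc}(N)$.*

*Proof.* Choose a surjection $B=\mathbb Z[x_1,\dots,x_r]\to A$. The ring $B\Gamma$ is coherent of finite global dimension, and $N$ is finitely presented over it. So $N$ has a finite resolution $G$ by finitely generated projective $B\Gamma$-modules. Put $P=A\otimes_BG$. Then $H_0(P)=N$, and $N\in\operatorname{Loc}(P)$ by Proposition 4.1.

Let $C\to A$ be a finite projective resolution over $B$. The complex of $A\Gamma$-modules $C\otimes_BN$ is bounded and lies in $\operatorname{Loc}(N)$. There are $B\Gamma$-linear isomorphisms
$$H_i(P)\cong H_i(C\otimes_BG)\cong H_i(C\otimes_BN).$$
Their composite is $A\Gamma$-linear because $B\to A$ is surjective. Proposition 4.1 gives $H_i(P)\in\operatorname{Loc}(N)$ for all $i$. Since $P$ is bounded, $P\in\operatorname{Loc}(N)$. ∎

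## 5. Proofs of Theorems B and A

### Proof of Theorem B(1)

First let $P$ be a perfect complex over $\Lambda$. We show that $H_i(P)\in\operatorname{Loc}(P)$.

The complex $P$ is given by finitely many matrices, namely idempotents and differentials. Hence $P=R\otimes_AP_0$ for a finitely generated subring $A\subseteq R$ and a perfect complex $P_0$ over $A\Gamma$. The restriction of $P$ to $A\Gamma$ is bounded and lies in $\operatorname{Loc}(P_0)$. By Proposition 4.1, the restriction of $M=H_i(P)$ lies in $\operatorname{Loc}(P_0)$.

By (L3), take a triangle $M'\to M\to M''$ over $\Lambda$ with $M'\in\operatorname{Loc}(P)$ and $M''\in P^\perp$. The restrictions of $M'$ and $M$ lie in $\operatorname{Loc}(P_0)$, so the restriction of $M''$ does too. By adjunction it also lies in $P_0^\perp$. Thus $M''=0$ and $M\in\operatorname{Loc}(P)$.

Now let $Y\in\operatorname{Loc}(\mathcal T)$. The category of maps $P\to Y$ with $P\in\mathcal T$ is filtered, since $\mathcal T$ has finite sums and cones. Consider the natural map
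$$\varinjlim_{P\to Y}H_i(P)\to H_i(Y).$$
It is surjective by the factorization property in (L3).

For injectivity, suppose that $x:\Lambda[i]\to P$ becomes zero in $Y$. Then $x$ factors through the fibre of $P\to Y$, which lies in $\operatorname{Loc}(\mathcal T)$. So $x$ factors through a map $P'\to P$ in $\mathcal T$ whose composite to $Y$ is zero. The map $P\to Y$ extends over the cone of $P'\to P$, and $x$ vanishes in that cone.

Thus $H_i(Y)$ is a filtered colimit of modules in $\operatorname{Loc}(\mathcal T)$, and (L2) applies. ∎

### Proof of Theorem B(2)

*Descent.* Descend an exact sequence $F_2\to F_1\to F_0\to M\to0$ to a complex $G=[G_2\to G_1\to G_0]$ of finite free $A\Gamma$-modules, where $A\subseteq R$ is a finitely generated subring. Put $N=H_0(G)$.

Since $A\Gamma$ is coherent, we may add a finite free summand to $G_2$ so that $G$ becomes exact in degree $1$. The complex $R\otimes_AG$ remains exact in degree $1$. Thus $G$ begins a free resolution of $N$, and $R\otimes_AG$ begins a free resolution of $M$. For every commutative $R$-algebra $S$ we obtain
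$$
\operatorname{Tor}_i^R(S,M)\cong H_i(S\otimes_AG)\cong\operatorname{Tor}_i^A(S,N)\qquad(i=0,1). \tag{5.1}
$$

Choose $P_0$ for $N$ by Proposition 4.2, and put $P_M=R\otimes_AP_0$. Then $H_0(P_M)\cong M$. Part (1) gives $M\in\operatorname{Loc}(P_M)$.

*Fibres.* Fix $\mathfrak q\in\operatorname{Spec}A$. Put $\kappa=\kappa(\mathfrak q)$ and $T_i=\operatorname{Tor}_i^A(\kappa,N)$. By Proposition 4.2 and Lemma 3.2,
$$
\operatorname{Loc}(\kappa\otimes_AP_0)=\operatorname{Loc}(\kappa\otimes_A^{\mathbf L}N)=\operatorname{Loc}(T_0\oplus T_1).
$$
Let $S$ be a commutative $R$-algebra such that $A\to S$ factors through $\kappa$. By (5.1),
$$
\operatorname{Tor}_i^R(S,M)\cong S\otimes_\kappa T_i\qquad(i=0,1). \tag{5.2}
$$
Extending scalars from $\kappa$ to $S$ therefore gives, in $D(S\Gamma)$,
$$
\operatorname{Loc}(S\otimes_RP_M)=\operatorname{Loc}\big((S\otimes_RM)\oplus\operatorname{Tor}_1^R(S,M)\big). \tag{5.3}
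$$
Taking $S=\kappa(\mathfrak p)$ and $\mathfrak q=\mathfrak p\cap A$ proves the last assertion of the theorem.

*Generation.* It remains to prove $P_M\in\operatorname{Loc}(M)$. Take $S=R\otimes_A\kappa(\mathfrak q)$ and $Z=S\otimes_R^{\mathbf L}M$. The ring $\kappa\Gamma$ is hereditary and $S$ is flat over $\kappa$. So by (5.2), $H_0(Z)$ and $H_1(Z)$ have projective dimension at most $1$ over $S\Gamma$.

For $i=0,1$ consider the triangle
$$
\tau_{\ge i+1}Z\to\tau_{\ge i}Z\to H_i(Z)[i]\to(\tau_{\ge i+1}Z)[1].
$$
The source of the last map is represented by projectives in degrees $i,i+1$. Its target is concentrated in degrees $\ge i+2$. So this map is zero, and $H_0(Z)$ and $H_1(Z)[1]$ are summands of $Z$.

By (5.3), $S\otimes_RP_M\in\operatorname{Loc}(Z)$. Restricting to $\Lambda$ and using (L1) gives $S\otimes_RP_M\in\operatorname{Loc}(M)$. This holds for all $\mathfrak q$, so Lemma 2.1 gives $P_M\in\operatorname{Loc}(M)$. ∎

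### Proof of Theorem A

By coherence, finitely presented modules are of type $FP_2$, and perfect complexes have finitely presented homology. Lemma 2.2 and (L2) give
$$
f(\mathcal W)=\operatorname{Loc}(\mathcal W)\cap\operatorname{Perf}\Lambda. \tag{5.4}
$$

For a thick subcategory $\mathcal T$ define
$$g(\mathcal T)=\operatorname{Loc}(\mathcal T)\cap\operatorname{mod}\Lambda.$$
This subcategory is closed under extensions. It is closed under kernels and cokernels by Theorem B(1), applied to the cone of a module map. So it is wide.

If $P\in\mathcal T$, then every $H_i(P)$ lies in $g(\mathcal T)$ by Theorem B(1). Conversely, if $M\in g(\mathcal T)$, then $P_M\in\operatorname{Loc}(\mathcal T)\cap\operatorname{Perf}\Lambda=\mathcal T$. Hence
$$g(\mathcal T)=\{H_0(P):P\in\mathcal T\}.$$

We have just seen that $\mathcal T\subseteq fg(\mathcal T)$. By (5.4), $fg(\mathcal T)\subseteq\operatorname{Loc}(\mathcal T)\cap\operatorname{Perf}\Lambda=\mathcal T$.

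The formula for $g$ shows that $gf(\mathcal W)\subseteq\mathcal W$. If $M\in\mathcal W$, then $P_M\in f(\mathcal W)$ by (5.4), so $M\in gf(\mathcal W)$.

Thus $f$ and $g$ are mutually inverse. Both preserve inclusions, so they are isomorphisms of complete lattices. ∎

For later use, when $\Lambda$ is left coherent and $\mathcal S\subseteq\operatorname{mod}\Lambda$, we have
$$
\operatorname{wide}(\mathcal S)=\operatorname{Loc}(\mathcal S)\cap\operatorname{mod}\Lambda. \tag{5.5}
$$
Indeed, the right side equals $g(\operatorname{thick}\{P_M:M\in\mathcal S\})$, so it is wide. It is contained in the left side by Lemma 2.2.

## 6. Proof of Theorem C

**(1)** Necessity is clear. For sufficiency we use Thomason's tensor nilpotence theorem [Th, Theorem 3.6]. It states that a map in $D(R)$ from a perfect complex to an arbitrary complex has a vanishing tensor power if it vanishes over every residue field.

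Let $L$ be the localization functor for $\mathcal S$. By the hypothesis and (L1), $\kappa(\mathfrak p)\otimes_RP\in\operatorname{Loc}(\mathcal S)$. Hence $\kappa(\mathfrak p)\otimes_R^{\mathbf L}LP=0$.

Let $E$ be the endomorphism dg $R$-algebra of a K-projective representative of $LP$. In $D(R)$ we have $E\cong\mathbf R\mathrm{Hom}_\Lambda(P,LP)$. Since $P$ is perfect,
$$
\kappa(\mathfrak p)\otimes_R^{\mathbf L}E\cong\mathbf R\mathrm{Hom}_\Lambda(P,\kappa(\mathfrak p)\otimes_R^{\mathbf L}LP)=0 .
$$
So some tensor power of the unit $R\to E$ vanishes. Composing with multiplication shows that the unit itself vanishes. Thus $LP=0$, and $P\in\operatorname{thick}(\mathcal S)$ by (L3).

**(2)** By (5.5), Theorem B(2) and (L3), we have $N\in\operatorname{wide}(\mathcal S)$ if and only if $P_N\in\operatorname{thick}\{P_M:M\in\mathcal S\}$. By (1) and Theorem B(2), this holds if and only if $t_{\mathfrak p}N\in\operatorname{Loc}(t_{\mathfrak p}\mathcal S)$ for all $\mathfrak p$. Now apply (5.5) over $\kappa(\mathfrak p)\Gamma$.

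**(3)** Necessity follows from right exactness of tensor products. For sufficiency we descend to a finitely generated subring, as Zhao does in the commutative case.

The submodules of $N$ belonging to $\operatorname{tors}(\mathcal S)$ form a directed family. Let $N'$ be their union and put $X=N/N'$. If $X=0$, then $N\in\operatorname{tors}(\mathcal S)$ because $N$ is finitely generated. Suppose $X\ne0$.

For $M\in\mathcal S$ we have $\operatorname{Hom}_\Lambda(M,X)=0$. Indeed, a map $M\to X$ lifts to $M\to N/N_1$ for some $N_1$ in the family. The preimage in $N$ of the image of this lift again belongs to the family, so the original map is zero.

Since $X$ is finitely generated over $\Lambda$ and $R$ is central, $\operatorname{Supp}_RX=V(\operatorname{Ann}_RX)$. Choose $\mathfrak p$ minimal in this set. Then $X_{\mathfrak p}\ne0$, and each element of $\mathfrak p$ acts nilpotently on $X_{\mathfrak p}$.

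By hypothesis there is a finite sum $M$ of modules in $\mathcal S$ with
$$
\kappa(\mathfrak p)\otimes_RN\in\operatorname{tors}(\kappa(\mathfrak p)\otimes_RM). \tag{6.1}
$$
As $M$ is finitely presented, $\operatorname{Hom}_\Lambda(M,X_{\mathfrak p})=\operatorname{Hom}_\Lambda(M,X)_{\mathfrak p}=0$.

Write $M=R\otimes_AM_0$ and $N=R\otimes_AN_0$, where $A\subseteq R$ is a finitely generated subring and $M_0,N_0$ are finitely presented over $A\Gamma$. Put $\mathfrak q=\mathfrak p\cap A$. The image $X_0$ of $(N_0)_{\mathfrak q}\to X_{\mathfrak p}$ is nonzero, since it generates $X_{\mathfrak p}$. It is killed by a power of the finitely generated ideal $\mathfrak q$.

Let $Y$ be the last nonzero module in the sequence $X_0,\mathfrak qX_0,\mathfrak q^2X_0,\dots$. It is a quotient of a finite sum of copies of $\kappa(\mathfrak q)\otimes_AN_0$. Since $Y\subseteq X_{\mathfrak p}$, adjunction gives $\operatorname{Hom}_{A\Gamma}(M_0,Y)=0$.

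Put $Y'=\kappa(\mathfrak p)\otimes_{\kappa(\mathfrak q)}Y$. Flat base change gives
$$
\operatorname{Hom}(\kappa(\mathfrak p)\otimes_RM,Y')=0,\qquad
\operatorname{Hom}(\kappa(\mathfrak p)\otimes_RN,Y')\ne0.
$$
The finitely presented modules with no nonzero map to $Y'$ form a torsion class, so this contradicts (6.1). ∎

## 7. Proof of Theorem D

We first recall some standard facts about a Dynkin quiver $Q$. For each $\alpha\in\Phi$ there is a $\mathbb ZQ$-module $V_\alpha$, finite free over $\mathbb Z$, such that $K\otimes V_\alpha$ is the indecomposable of dimension vector $\alpha$ for every field $K$ [CB2]. It is perfect by (2.1). Every $KQ$-module is a direct sum of these indecomposables.

The Euler form is
$$
\langle\alpha,\beta\rangle=\dim\operatorname{Hom}(K\otimes V_\alpha,K\otimes V_\beta)-\dim\operatorname{Ext}^1(K\otimes V_\alpha,K\otimes V_\beta).
$$
At most one of these two spaces is nonzero, because $KQ$ is representation-directed. Thus $\operatorname{Hom}\ne0$ exactly when $\langle\alpha,\beta\rangle>0$, and $\mathbf R\mathrm{Hom}\ne0$ exactly when $\langle\alpha,\beta\rangle\ne0$.

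Let $\mathcal U\subseteq\operatorname{Perf}KQ$ be thick. By (L3), a perfect complex outside $\mathcal U$ maps nontrivially to an object of $\mathcal U^\perp$. It therefore maps nontrivially to a shift of some $K\otimes V_\beta\in\mathcal U^\perp$. Hence
$$
K\otimes V_\alpha\in\mathcal U\iff \langle\alpha,\beta\rangle=0\text{ whenever }K\otimes V_\beta\in\mathcal U^\perp. \tag{7.1}
$$
A torsion class $\mathcal X\subseteq\operatorname{mod}KQ$ is part of a torsion pair, so
$$
K\otimes V_\alpha\in\mathcal X\iff \langle\alpha,\beta\rangle\le0\text{ whenever }\operatorname{Hom}(\mathcal X,K\otimes V_\beta)=0. \tag{7.2}
$$
Conversely, the left orthogonal of any set of indecomposables is thick, or a torsion class, respectively. So $\mathrm{NC}(Q)$ and $\mathrm{Camb}(Q)$ depend only on the Euler form.

**Thick subcategories.** For a thick subcategory $\mathcal T\subseteq\operatorname{Perf}RQ$ put
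$$
\sigma_{\mathcal T}(\mathfrak p)=\{\alpha:\kappa(\mathfrak p)\otimes V_\alpha\in\operatorname{thick}(\kappa(\mathfrak p)\otimes_R\mathcal T)\}.
$$
The assignment $\mathcal T\mapsto\sigma_{\mathcal T}$ is an order embedding by Theorem C(1).

For $P\in\mathcal T$, the complex $\mathbf R\mathrm{Hom}_{RQ}(P,R\otimes V_\beta)$ is perfect over $R$, so its support is Thomason [Th, Lemma 3.3]. Let $Z_\beta$ be the union of these supports over all $P\in\mathcal T$. These complexes commute with base change, so (7.1) gives
$$
\{\mathfrak p:\alpha\in\sigma_{\mathcal T}(\mathfrak p)\}=\bigcap_{\beta:\ \langle\alpha,\beta\rangle\ne0}Z_\beta .
$$
A finite intersection of Thomason sets is Thomason. Thus $\sigma_{\mathcal T}\in\operatorname{Thom}(R,\mathrm{NC}(Q))$.

Conversely, let $\sigma\in\operatorname{Thom}(R,\mathrm{NC}(Q))$. Consider the pairs $(I,\alpha)$ with $I$ finitely generated and
$$
V(I)\subseteq\{\mathfrak p:\alpha\in\sigma(\mathfrak p)\}. \tag{7.3}
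$$
Let $\operatorname{Kos}(I)$ be the Koszul complex on a finite generating set of $I$. Let $\mathcal T$ be generated by the complexes $\operatorname{Kos}(I)\otimes_{\mathbb Z}V_\alpha$ for all these pairs. The derived fibre of such a complex at $\mathfrak p$ is a sum of shifts of $\kappa(\mathfrak p)\otimes V_\alpha$, and it is nonzero exactly when $\mathfrak p\in V(I)$. The Thomason condition therefore gives $\sigma_{\mathcal T}=\sigma$.

**Wide subcategories.** For coherent $R$, compose this isomorphism with Theorem A. A module $M$ lies in $g(\mathcal T)$ exactly when $P_M\in\mathcal T$. Theorems C(1) and B(2) turn this into the stated condition on $t_{\mathfrak p}M$.

**Torsion classes.** For a torsion class $\mathcal X\subseteq\operatorname{mod}RQ$, let $\sigma_{\mathcal X}(\mathfrak p)$ record $\operatorname{tors}(\kappa(\mathfrak p)\otimes_R\mathcal X)$. By Theorem C(3), this is an order embedding, and $\mathcal X$ is recovered from $\sigma_{\mathcal X}$ as stated.

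For $M\in\mathcal X$, consider the finitely presented $R$-module
$$\operatorname{Hom}_{\mathbb Z}(V_\beta,\mathbb Z)\otimes_{\mathbb ZQ}M.$$
Its support is Thomason, being defined by a Fitting ideal. Its fibre at $\mathfrak p$ is dual to $\operatorname{Hom}(\kappa(\mathfrak p)\otimes_RM,\kappa(\mathfrak p)\otimes V_\beta)$. Let $Z'_\beta$ be the union of these supports over all $M\in\mathcal X$. By (7.2),
$$
\{\mathfrak p:\alpha\in\sigma_{\mathcal X}(\mathfrak p)\}=\bigcap_{\beta:\ \langle\alpha,\beta\rangle>0}Z'_\beta,
$$
which is Thomason.

Conversely, given $\sigma\in\operatorname{Thom}(R,\mathrm{Camb}(Q))$, take the torsion class $\mathcal X$ generated by the modules $R/I\otimes_{\mathbb Z}V_\alpha$ with $(I,\alpha)$ as in (7.3). Their nonzero fibres at $\mathfrak p$ are exactly the modules $\kappa(\mathfrak p)\otimes V_\alpha$ with $\alpha\in\sigma(\mathfrak p)$. So $\sigma_{\mathcal X}=\sigma$. ∎

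## 8. Sharpness

The correspondence fails as soon as admissible relations are imposed on an acyclic quiver.

**Proposition 8.1.** *Let $\Lambda=KQ/I$, with $K$ a field, $Q$ acyclic and $I$ an admissible ideal. Then $f$ is bijective if and only if $I=0$.*

*Proof.* If $I=0$, apply Theorem A. If $I\ne0$, then $\Lambda$ is not hereditary. So the minimal projective presentation $P_1\to\Lambda e_i$ of some simple module has a nonzero kernel $Z\subseteq\operatorname{rad}P_1$. Choose a simple quotient $S_j$ of $Z$. Acyclicity gives $e_iP_1=0$, so $j\ne i$.

Write $P_1=P'\oplus(\Lambda e_j)^m$, where $P'$ has no summand $\Lambda e_j$. Since $e_j\operatorname{rad}(\Lambda e_j)=0$, we have $e_jZ\subseteq P'$. Thus, for the complex $P=[P'\to\Lambda e_i]$, the module $H_1(P)=Z\cap P'$ surjects onto $S_j$.

The thick subcategory $\mathcal T=\{X\in\operatorname{Perf}\Lambda:\mathbf R\mathrm{Hom}(X,S_j)=0\}$ contains $P$ but not $H_1(P)$. The module $H_1(P)$ is perfect because $\Lambda$ has finite global dimension. Any subcategory $f(\mathcal W)$ containing $P$ would therefore contain $H_1(P)$. So $\mathcal T$ is not in the image of $f$. ∎

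**The $\operatorname{Tor}_1$ term is needed in Theorem C(2).** Over $\mathbb ZA_2$ take $M=(\mathbb Z\twoheadrightarrow\mathbb Z/2)$. The kernel $N\cong(\mathbb Z\to0)$ of $M\to M/2M$ lies in $\operatorname{wide}(M)$. But $\operatorname{wide}(M/2M)$, taken over $\mathbb F_2A_2$, consists of sums of $(\mathbb F_2\xrightarrow{1}\mathbb F_2)$. It does not contain $N/2N$.

**Coherence cannot be dropped from Theorem A.** For a general ring, Hovey replaces $\operatorname{mod}\Lambda$ by the wide subcategory $\mathcal C$ of all modules generated by $\Lambda$. For $\Lambda=R\Gamma$ the map $f$ is still surjective, since Theorem B(1) gives $\mathcal T=f(\operatorname{Loc}(\mathcal T)\cap\mathcal C)$.

It need not be injective. Let $\Lambda=R=K\oplus V$, with $V$ an infinite-dimensional square-zero ideal. For $0\ne x\in V$ we have $K\cong xR\in\mathcal C$. So the modules of finite length form a nonzero wide subcategory $\mathcal W$ of $\mathcal C$. Every nonzero finitely presented module has infinite length, and the lowest nonzero homology module of a nonzero perfect complex is finitely presented. Hence $f(\mathcal W)=0=f(0)$.

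## References

* [AB] P. Ara, M. Brustenga, *The regular algebra of a quiver*, J. Algebra 309 (2007).
* [AHS] L. Angeleri Hügel, F. Sentieri, *Wide coreflective subcategories and torsion pairs*, J. Algebra 664 (2025).
* [AS] B. Antieau, G. Stevenson, *Derived categories of representations of small categories over commutative noetherian rings*, Pacific J. Math. 283 (2016); arXiv:1507.00456.
* [Ba] H. Bass, *Projective modules over free groups are free*, J. Algebra 1 (1964).
* [Be] G. Bergman, *Modules over coproducts of rings*, Trans. Amer. Math. Soc. 200 (1974).
* [BN] M. Bökstedt, A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993).
* [Br] K. Brüning, *Thick subcategories of the derived category of a hereditary algebra*, Homology Homotopy Appl. 9 (2007).
* [BZ] A. Bondal, I. Zhdanovskiy, *Coherence of relatively quasi-free algebras*, Eur. J. Math. 1 (2015); arXiv:1501.02521.
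* [CB1] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994).
* [CB2] W. Crawley-Boevey, *Rigid integral representations of quivers*, CMS Conf. Proc. 18 (1996).
* [GIK] W. Gnedin, S. Iyengar, H. Krause, *A class of Gorenstein algebras and their dualities*, arXiv:2303.04893.
* [GP] G. Garkusha, M. Prest, *Classifying Serre subcategories of finitely presented modules*, Proc. Amer. Math. Soc. 136 (2008).
* [Ho] M. Hovey, *Classifying subcategories of modules*, Trans. Amer. Math. Soc. 353 (2001).
* [IK] O. Iyama, Y. Kimura, *Classifying subcategories of modules over Noetherian algebras*, Adv. Math. 446 (2024).
* [IT] C. Ingalls, H. Thomas, *Noncrossing partitions and representations of quivers*, Compositio Math. 145 (2009).
* [KS] H. Krause, J. Šťovíček, *The telescope conjecture for hereditary rings via Ext-orthogonal pairs*, Adv. Math. 225 (2010).
* [N1] A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992).
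* [N2] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
* [NR] A. Neeman, A. Ranicki, *Noncommutative localisation in algebraic K-theory I*, Geom. Topol. 8 (2004).
* [Sa] E. Sabatini, *Telescope conjecture for t-structures over noetherian path algebras*, arXiv:2505.20803.
* [Ta] R. Takahashi, *Classifying subcategories of modules over a commutative noetherian ring*, J. Lond. Math. Soc. 78 (2008).
* [Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
* [Zh] T. Zhao, *Wide subcategories over commutative coherent rings*, arXiv:2609.33249.
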